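\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\da}{\delta}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Face counts of simple polytopes]{A short proof of the
Bj\"orner--Linusson theorem on face counts of simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which integers count the $k$-faces of some simple $d$-polytope?
Bj\"orner and Linusson proved that, up to finitely many exceptions,
they are the multiples of a number $G(d,k)$, and they determined this
number. We give a short and self-contained proof of both statements.
The modulus is read off from Vandermonde's identity, in one formula
that covers all cases, and the polytopes are obtained from a simplex by
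cutting off faces. Neither the $g$-theorem nor the structure of
Pascal's triangle modulo prime powers is used. The argument also lowers
the general upper bound for the largest exception.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d\ge 2$ and $0\le k<d$. Following Bj\"orner and Linusson
\cite{BL}, we say that $n$ is $(d,k)$-\emph{realizable} if some simple
$d$-polytope has exactly $n$ faces of dimension $k$. Background on
polytopes can be found in \cite{Z1}.

The main result of \cite{BL} (Theorems 2 and 7 there) can be put as
follows. Let
\begin{equation}\label{eq:formula}
G(d,k)=\gcd\left(1+(-1)^k,\
\frac{d-k+1}{\gcd\bigl(d-k+1,\,\lcm(1,\dots,k+1)\bigr)}\right).
\end{equation}
Then
\begin{itemize}
\item every $(d,k)$-realizable number is a multiple of $G(d,k)$;
\item every multiple of $G(d,k)$ beyond some threshold $N(d,k)$ is
$(d,k)$-realizable.
\end{itemize}
We give a new proof of this, see Theorems \ref{th:modulus} and
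\ref{th:period}.

A few cases show what the formula says. For vertices it gives
$G(d,0)=\gcd(2,d+1)$, so the only obstruction is that the count must be
even in odd dimensions. For edges it gives $G(d,1)=d/\gcd(d,2)$. For
$k\ge d/2$ the fraction equals $1$, and all large numbers occur. The
case of vertices goes back to Lee \cite{Le}. Prabhu \cite{P} bounded
$N(d,0)$ by a constant times $d\sqrt d$, and the best constants were
found in \cite{BL}. For a later application of the general theorem see
Sj\"oberg and Ziegler \cite{SZ}.

The proof in \cite{BL} has two parts. The $g$-theorem reduces the
problem to finding the greatest common divisor of a column of a certain
matrix. That divisor is then computed one prime at a time, through four
lemmas on valuations and periods of binomial coefficients, with
separate arguments for large, even and odd $k$. Both parts can be
simplified. The column consists of consecutive values of a polynomial,
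so its greatest common divisor can be read from the coefficients of
that polynomial in the binomial basis. These are displayed by the single
identity \eqref{eq:key}. As for the $g$-theorem, its necessity half can
be replaced by the Dehn--Sommerville equations and its sufficiency half
by truncation of faces.

The tools are classical, and we prove them all. Lemma \ref{lm:DS} is
the usual argument with a linear function, and the truncations of Lemma
\ref{lm:cut} are standard; for both see \cite[Chapter 1]{BP}. The
closest relative of our geometric step is in Ziegler
\cite[Sections 3 and 4]{Z2}. Following Klee, he spans the lattice of
$f$-vectors of simplicial polytopes by direct sums of two simplices,
which are dual to the polytopes we get after one truncation. He then
shows, by the $g$-theorem, that the $f$-vectors form a monoid. Lemma
\ref{lm:values} is a basic fact about integer-valued polynomials, see
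\cite{CC}. No novelty is claimed for Lemma \ref{lm:row} either. One
half of it is Hermite's divisibility theorem, see \cite{GS}; such
greatest common divisors are studied in \cite{JOS}; and a prime power
version is implicit in \cite[Lemma 3]{BL}.

All comparisons with \cite{BL} refer to its arXiv
version.\footnote{I have not seen the revised journal text or its
erratum. I have a vague recollection, which I could not confirm, that
Knuth suggested a shorter computation of the modulus, and I claim no
priority over such an argument.} Its general bound on $N(d,k)$ is
improved in Corollary \ref{cor:N}. Its finer estimates of $N(d,k)$ for
$k=0$ and for $k\ge d/2$ are separate results, which we do not treat.

\section{Preliminaries}

Write $f_k(P)$ for the number of $k$-faces of a polytope $P$, and $T_r$
for the $r$-dimensional simplex. We regard
$\binom xr=x(x-1)\cdots(x-r+1)/r!$ as a polynomial in $x$. Let
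$\da:=\lfloor d/2\rfloor$ and
\[
m(x):=\binom{d+1-x}{k+1}-\binom{x}{k+1},\qquad
s_j:=m(1)+\dots+m(j).
\]
The numbers $m(0),\dots,m(\da)$ are the entries $m_{0,k},\dots,m_{\da,k}$
of the matrix $M_d$ used in \cite{BL}. The next two lemmas contain all
the geometry that we need.

\begin{lemma}\label{lm:DS}
Every $(d,k)$-realizable number is an integer linear combination of
$m(0),\dots,m(\da)$.
\end{lemma}

\begin{proof}
Let $P$ be a simple $d$-polytope. Order its vertices by a generic linear
function, and let $h_r$ be the number of vertices with exactly $r$ lower
neighbors. The $\ell$-faces through a vertex correspond to the
$\ell$-sets of edges at that vertex. Counting each face at its highest
vertex, we get
\[
f_\ell(P)=\sum_{r=0}^d h_r\binom r\ell,\qquad 0\le \ell\le d.
\]
This triangular system determines the $h_r$, so they do not depend on
the function. Changing its sign shows that $h_r=h_{d-r}$. Hence
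$(h_0,\dots,h_d)$ is an integer combination of the indicator vectors of
the intervals $\{i,\dots,d-i\}$, $0\le i\le\da$. The $i$-th of these
contributes $\sum_{r=i}^{d-i}\binom rk=m(i)$ to $f_k(P)$.
\end{proof}

\begin{lemma}\label{lm:cut}
For all integers $c_1,\dots,c_\da\ge0$ the number
$m(0)+c_1s_1+\dots+c_\da s_\da$ is $(d,k)$-realizable.
\end{lemma}

\begin{proof}
Call a simple $d$-polytope \emph{good} if one of its faces is a
$\da$-simplex. The simplex $T_d$ is good, and $f_k(T_d)=m(0)$. So it
suffices, given a good $P$ and $1\le j\le\da$, to find a good $P'$ with
$f_k(P')=f_k(P)+s_j$.

Choose a face $F$ of $P$ that is a $(j-1)$-simplex, and cut it off by a
hyperplane strictly separating its vertices from the other vertices of
$P$. The remaining polytope $P'$ is simple, since the hyperplane
contains no vertex. The faces of $F$ are lost, and every other face of
$P$ survives with its dimension. In addition there is one new face for
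each face $H$ of $P$ that meets $F$ without lying in it. As $P$ is
simple, such an $H$ is specified by two independent choices: the
nonempty face $H\cap F$ of $F$, and the nonempty set of those among the
$d+1-j$ facets through $F$ that do not contain $H$. The new facet is
therefore combinatorially $T_{j-1}\times T_{d-j}$, and $P'$ is good
because $d-j\ge\da$.

A $k$-face of this product is a pair of nonempty subsets, of a $j$-set
and of a $(d+1-j)$-set, with $k+2$ elements in all. Subtracting the
$k$-faces of $F$ we find
\begin{equation}\label{eq:gain}
f_k(P')-f_k(P)=\binom{d+1}{k+2}-\binom{d+1-j}{k+2}-\binom{j}{k+2}
-\binom{j}{k+1}.
\end{equation}
The right-hand side vanishes at $j=0$, and by Pascal's rule it grows by
$m(j)$ from $j-1$ to $j$. So it equals $s_j$.
\end{proof}

\section{The modulus $G(d,k)$}

From now on we take as the definition of the modulus the one in
\cite{BL},
\[
G(d,k):=\gcd\bigl(m(1),\dots,m(\da)\bigr).
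\]
This section shows that it agrees with \eqref{eq:formula}. Put
\[
a:=d-k+1,\qquad L:=\lcm(1,\dots,k+1).
\]
Thus $L$ is the product, over the primes $p\le k+1$, of the largest
power of $p$ not exceeding $k+1$.

\begin{theorem}[Bj\"orner--Linusson]\label{th:modulus}
The number $G(d,k)$ divides $m(0)$ and is given by \eqref{eq:formula}.
In particular:
\begin{enumerate}
\item[(i)] For $k\ge\lfloor\frac{d+1}2\rfloor$ it equals $1$.
\item[(ii)] For even $k$, with $2^e\le k+1<2^{e+1}$, it equals $2$ when
$2^{e+1}$ divides $a$, and $1$ otherwise.
\item[(iii)] For odd $k$ it equals $a/\gcd(a,L)$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{lm:values}
Let $u(y)=\sum_{i=0}^r b_i\binom yi$ with all $b_i\in\Z$. For a positive
integer $q$ the following are equivalent:
\begin{enumerate}
\item[(a)] $q$ divides $b_0,\dots,b_r$;
\item[(b)] $q$ divides $u(y)$ for all integers $y$;
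\item[(c)] $q$ divides $u(y)$ for some $r+1$ consecutive integers $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). Let
$\Delta u(y)=u(y+1)-u(y)$. The equation $\Delta^{r+1}u=0$ is an integer
linear relation among any $r+2$ consecutive values of $u$, with first
and last coefficient $\pm1$. So (c) implies (b). Finally (b) implies
(a), since $b_i=\Delta^iu(0)$.
\end{proof}

\begin{lemma}\label{lm:row}
$\displaystyle
\gcd\left(\binom a1,\dots,\binom a{k+1}\right)=\frac{a}{\gcd(a,L)}$.
\end{lemma}

\begin{proof}
For $1\le j\le k+1$ let $a_j:=a/\gcd(a,j)$. From
$j\binom aj=a\binom{a-1}{j-1}$ we have
\begin{equation}\label{eq:absorb}
\frac{j}{\gcd(a,j)}\binom aj=a_j\binom{a-1}{j-1}.
\end{equation}
The first factor on the left is prime to $a_j$, so $a_j$ divides
$\binom aj$. Conversely, suppose that $q$ divides all these
$\binom aj$. Pascal's rule then gives
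$\binom{a-1}{j-1}\equiv(-1)^{j-1}\pmod q$, by induction on $j$, and
\eqref{eq:absorb} shows that $q$ divides all the $a_j$. So the number we
seek is
\[
\gcd(a_1,\dots,a_{k+1})=\frac{a}{\lcm_j\gcd(a,j)}=\frac a{\gcd(a,L)},
\]
where the last step is the distributive law for $\gcd$ and $\lcm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:modulus}]
Substitute $x=k-y$ in $m(x)$. Since
$\binom{k-y}{k+1}=(-1)^{k+1}\binom y{k+1}$, Vandermonde's identity gives
\begin{equation}\label{eq:key}
\begin{split}
m(k-y)&=\binom{a+y}{k+1}+(-1)^k\binom y{k+1}\\
&=\bigl(1+(-1)^k\bigr)\binom y{k+1}
+\sum_{j=1}^{k+1}\binom aj\binom y{k+1-j}.
\end{split}
\end{equation}

Because $m(d+1-x)=-m(x)$, the number $G(d,k)$ divides all of
$m(1),\dots,m(d)$; for odd $d$ the middle one is $0$. If $k\le d-2$
these are at least $k+2$ consecutive values, so by Lemma
\ref{lm:values} it divides $m(x)$ for every integer $x$. The same holds
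for $k=d-1$, where $m(1)=1$. Thus $G(d,k)$ is the greatest common
divisor of all values of $m$ on $\Z$, including $m(0)$. By Lemma
\ref{lm:values} and \eqref{eq:key},
\[
G(d,k)=\gcd\left(1+(-1)^k,\binom a1,\dots,\binom a{k+1}\right),
\]
and Lemma \ref{lm:row} turns this into \eqref{eq:formula}.

In case (i) we have $a\le k+1$, so $a$ divides $L$. In case (ii) the
largest power of $2$ dividing $L$ is $2^e$, so $a/\gcd(a,L)$ is even
exactly when $2^{e+1}$ divides $a$. In case (iii), $1+(-1)^k=0$.
\end{proof}

\begin{example}
For $d=10$ and $k=3$ we have $a=8$ and $L=12$, and \eqref{eq:key} reads
\[
m(3-y)=8\binom y3+28\binom y2+56\binom y1+70.
\]
So $G(10,3)=\gcd(8,28,56,70)=8/\gcd(8,12)=2$. Indeed,
$m(1),\dots,m(5)$ are $210,126,70,34,10$.
\end{example}

\section{Periodicity of the realizable numbers}

It remains to see that the truncations of Lemma \ref{lm:cut} reach every
large multiple of the modulus.

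\begin{theorem}[Bj\"orner--Linusson]\label{th:period}
Every $(d,k)$-realizable number is a multiple of $G=G(d,k)$, and every
sufficiently large multiple $n$ of $G$ is $(d,k)$-realizable.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{lm:DS}, since $G$ divides $m(0)$
as well as $m(1),\dots,m(\da)$.

For the second, note that $m(1)>0$ and that $m(i)\ge0$ for
$1\le i\le\da$. So $0<s_1\le\dots\le s_\da$, and the greatest common
divisor of these partial sums is again $G$. Let $C:=s_1/G$, and let $n$
be a multiple of $G$ with
\begin{equation}\label{eq:threshold}
n\ge m(0)+(C-1)s_\da.
\end{equation}
The $s_j$ generate the finite group $G\Z/s_1\Z$, of order $C$. Hence
$n-m(0)$ is congruent modulo $s_1$ to a sum $t$ of terms $s_j$, with
repetitions allowed. Take such a sum with as few terms as possible. Its
initial subsums, including the empty one, are distinct modulo $s_1$,
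since otherwise a block of terms could be deleted. So it has at most
$C-1$ terms, and $t\le(C-1)s_\da\le n-m(0)$. Therefore
$n=m(0)+t+cs_1$ for some integer $c\ge0$, and Lemma \ref{lm:cut}
applies.
\end{proof}

Let $N(d,k)$ be the largest multiple of $G(d,k)$ that is not
$(d,k)$-realizable. For $k\le d-2$ the estimate
$N(d,k)<\frac12d^2\binom d{k+1}^3$ is proved in \cite[Theorem 10]{BL}.
The threshold \eqref{eq:threshold} replaces the cube by a square.

\begin{corollary}\label{cor:N}
If $k\le d-2$, then
$\displaystyle N(d,k)<\frac{d+1}{2\,G(d,k)}\binom d{k+1}^2$.
\end{corollary}

\begin{proof}
Let $B:=\binom d{k+1}$. Then $m(0)=\frac{d+1}{d-k}B$, and
$s_\da\le\binom{d+1}{k+2}=\frac{d+1}{k+2}B$ by \eqref{eq:gain}. Both are
at most $\frac{d+1}2B$, so the right-hand side of \eqref{eq:threshold}
is at most $\frac{d+1}2BC$. Finally $C=m(1)/G(d,k)\le B/G(d,k)$.
\end{proof}

\end{document}
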